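# A Gram–Schmidt proof of Nebe's theorem on unitary discriminants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nebe's method of unitary condensation rests on a theorem that expresses the discriminant of an invariant Hermitian form through the fixed algebra of a group automorphism. The known proof uses the theory of discriminant algebras of unitary involutions. We prove the full theorem by Gram–Schmidt orthogonalisation, taking two vectors at a time.

## 1. The theorem and what is new

Let $G$ be a finite group and $\chi$ a non-real irreducible complex character of even degree $2m$. Put
$$L=\mathbb Q(\chi),\qquad K=L\cap\mathbb R,\qquad N=\{c\bar c: c\in L^\times\}.$$
Suppose that $\chi$ is afforded by a representation $\rho:G\to \mathrm{GL}(V)$ over $L$. Let $H$ be a nondegenerate invariant Hermitian form on $V$, linear in its first argument. Its adjoint involution $\iota$ is defined by $H(ax,y)=H(x,\iota(a)y)$, and its discriminant is
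$$\operatorname{disc}(H)=(-1)^m\det(H)\,N\in K^\times/N.$$

Let $\alpha\in\operatorname{Aut}(G)$ satisfy $\alpha^2=1$ and $\chi\circ\alpha=\bar\chi$. Put $\mathcal G=G\rtimes\langle\alpha\rangle$. The character $X=\operatorname{Ind}_G^{\mathcal G}\chi$ is irreducible and $K$-valued. Let $\varepsilon=\pm1$ be its Frobenius–Schur indicator. The *$\alpha$-fixed algebra* is
$$A=\operatorname{span}_K\{\rho(g)+\rho(\alpha(g)):g\in G\}.$$

The statement uses the following standard definitions [KMRT, §§2, 7].

- For $b\in K^\times$, the quaternion algebra $(L,b)_K$ is $L\oplus Lj$, with $j^2=b$ and $jc=\bar c j$ for $c\in L$. Its Brauer class determines the coset $bN$, which is denoted $\operatorname{disc}_L[(L,b)_K]$.
- An involution of the first kind on a central simple algebra is *orthogonal* or *symplectic* according as, over a splitting field, it is adjoint to a symmetric or an alternating form.
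- An orthogonal involution on a central simple $K$-algebra of degree $2m$ has skew-adjoint units. Its *discriminant* is the square class of $(-1)^m\operatorname{Nrd}(a)$, for any such unit $a$.

**Theorem 1** (Nebe [N, Theorem 9.1]). *Let $\mathcal V$ be a $K\mathcal G$-module affording $2X$, and put $\mathcal Q=\operatorname{End}_{K\mathcal G}(\mathcal V)$.*

**(a)** *$A$ is a central simple $K$-algebra with $LA=\operatorname{End}_L(V)$, and $[A]=[\mathcal Q]$ in $\operatorname{Br}(K)$. This class has order at most 2 and is split by $L$.*

**(b)** *$\iota(A)=A$.*

**(c)** *If $\varepsilon=+1$, then $\iota|_A$ is orthogonal and, in $K^\times/N$,*
$$\operatorname{disc}(H)=\operatorname{disc}_L([\mathcal Q])^m\operatorname{disc}(\iota|_A).$$

**(d)** *If $\varepsilon=-1$, then $\iota|_A$ is symplectic and*
$$\operatorname{disc}(H)=\operatorname{disc}_L([\mathcal Q])^m.$$

This is the central theorem of [N]. It replaces a norm class, which cannot be seen over finite fields, by a square class, which can.

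### The known proof

The only earlier proof I know is Nebe's. It has three external inputs.

1. The algebra $\mathcal Q$ is identified using Benson [B, Proposition 4.2].
2. The involution $\iota|_A$ is shown to be orthogonal by extending scalars to $\mathbb R$ and applying the main theorem of [B]. That theorem rests on Hilbert's Theorem 90 for $\mathrm{GL}_n$.
3. The two formulas are deduced, through [N, Theorem 4.8 and Proposition 5.12], from the theory of discriminant algebras. One constructs this algebra inside the $m$-th exterior power of a central simple algebra [KMRT, (10.28)]. One then needs its Brauer class for involutions extended from $K$ [KMRT, (10.33)], a result that Nebe also credits to Quéguiner. Finally one needs its relation to $\operatorname{disc}(H)$ [KMRT, (10.35)].

### What is new

The contribution is the proof. Input 3, which carries the difficulty, is replaced by the short Lemma 2 below. Input 2 is replaced by writing down one invariant bilinear form. Input 1 is verified directly. The proof of Theorem 1 uses no discriminant algebras, exterior powers, Hilbert 90 or completions, and no result of [N] or [B].

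It uses only basic character theory, Schur's lemma, Burnside's theorem, and the first properties of central simple algebras. The indicator enters through its usual meaning: an invariant bilinear form $\Phi$ on an absolutely irreducible module of indicator $\varepsilon$ satisfies $\Phi(w',w)=\varepsilon\Phi(w,w')$.

Several ideas come from earlier work.

- The intertwiner $J$ and the scalar $\lambda$ below are those of [B] and [N]. Steps 1 and 2 streamline their arguments.
- Pairing $x$ with $Jx$ is the idea behind Kramers degeneracy. When $(L,\lambda)_K$ is a division algebra, it amounts to diagonalising a quaternionic form (compare [Sch, Chapter 10]).
- The sign in Step 3 is the twisted indicator of Kawanaka and Matsuyama [KM].

Sections 2 and 3 contain the whole proof. Section 4 and the appendix reprove two other general results of [N] and are not needed for Theorem 1.

## 2. Gram–Schmidt in pairs

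An additive map $J$ on an $L$-space is *semilinear* if $J(cx)=\bar c\,Jx$ for all $c\in L$. The Gram determinant of a sesquilinear form is well defined modulo $N$.

**Lemma 2.** *Let $f$ be a nondegenerate sesquilinear form on an $L$-space of dimension $2m$, with $f(y,x)=\eta\overline{f(x,y)}$ for a fixed $\eta=\pm1$. Let $J$ be a semilinear map with $J^2=\lambda\in K^\times$, and suppose that*
$$f(x,Jx)=0\quad\text{for all }x.$$
*Then $\det f\in(-\eta\lambda)^mN$.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial. Polarising the hypothesis gives
$$f(x,Jy)=-f(y,Jx).\tag{1}$$
There is a vector $x$ with $c=f(x,x)\ne0$. Otherwise $f(x,y)=-f(y,x)$ identically, so $f$ would be both linear and semilinear in $x$, hence zero.

By (1), $f(Jx,Jx)=-f(x,J^2x)=-\lambda c=-\eta\lambda\bar c$. The vectors $x,Jx$ therefore have Gram matrix
$$\begin{pmatrix}c&0\\0&-\eta\lambda\bar c\end{pmatrix}.$$
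They span a nondegenerate $J$-stable plane $P$ with determinant in $-\eta\lambda N$. For $p\in P$ and $y\in P^\perp$, equation (1) gives $f(p,Jy)=-f(y,Jp)=0$. So $P^\perp$ is also $J$-stable, and the induction hypothesis applies to it. ∎

## 3. Proof of Theorem 1

### Step 1. The algebra $A$ is the centraliser of a semilinear map

Fix a basis of $V$. The representations $\bar\rho$ and $\rho\circ\alpha$ have the same character, so $M\overline{\rho(g)}M^{-1}=\rho(\alpha(g))$ for some $M\in\mathrm{GL}_{2m}(L)$. The semilinear bijection $Jx=M\bar x$ then satisfies
$$J\rho(g)=\rho(\alpha(g))J.\tag{2}$$
By Schur's lemma, $J^2$ is a nonzero scalar $\lambda$. It commutes with $J$, so $\lambda\in K^\times$.

The class sum of $g$ acts on $V$ as a nonzero rational multiple of $\chi(g)$. Hence $\rho(KG)$ contains $L$, and Burnside's theorem gives $\rho(KG)=\operatorname{End}_L(V)$.

The map $\tau(a)=JaJ^{-1}$ is a semilinear ring automorphism of $\operatorname{End}_L(V)$ with $\tau^2=1$. By (2), $A$ is the image of $1+\tau$, which is the fixed set of $\tau$. Thus
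$$A=\{a\in\operatorname{End}_L(V):aJ=Ja\}.$$
Choose $\theta\in L^\times$ with $\bar\theta=-\theta$. The $(-1)$-eigenspace of $\tau$ is $\theta A$, so
$$\operatorname{End}_L(V)=A\oplus\theta A=A\otimes_KL.$$
Therefore $A$ is central simple of degree $2m$, and $\operatorname{Nrd}(a)=\det a\in K$ for $a\in A$.

### Step 2. Parts (a) and (b)

Put $D=(L,\lambda)_K$. It acts on $V$ through $L$ and $J$, commuting with $A$. The resulting homomorphism $A\otimes_KD\to\operatorname{End}_K(V)$ is an isomorphism, because its source is simple and both sides have dimension $16m^2$. Hence $[A]=[D]^{-1}=[D]$.

The character $X$ is afforded over $L$ by $W=V\oplus V$, with
$$g(x,y)=(\rho(g)x,\ \rho(\alpha(g))y),\qquad \alpha(x,y)=(y,x).$$
Viewed over $K$, this module affords $X+\bar X=2X$, so it is isomorphic to $\mathcal V$. By (2), the semilinear map $(x,y)\mapsto(Jy,Jx)$ commutes with $\mathcal G$, and its square is $\lambda$. Together with the scalars $L$, it embeds $D$ in $\mathcal Q$. Since $\dim_K\mathcal Q=\langle2X,2X\rangle=4$, we have $\mathcal Q\cong D$. This proves (a), and shows that
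$$\operatorname{disc}_L([\mathcal Q])=\lambda N.\tag{3}$$

Part (b) holds because $\iota(\rho(g))=\rho(g^{-1})$, so $\iota$ permutes the elements spanning $A$.

### Step 3. The type of the involution

Define a nondegenerate $L$-bilinear form on $V$ by
$$B(x,y)=H(x,Jy).$$
By (2) and the invariance of $H$,
$$B(\rho(g)x,\rho(\alpha(g))y)=B(x,y).\tag{4}$$
Consequently
$$\Phi\big((x,y),(x',y')\big)=B(x,y')+B(y,x')$$
is a $\mathcal G$-invariant bilinear form on $W$. It therefore satisfies $\Phi(w',w)=\varepsilon\Phi(w,w')$. Taking $w=(x,0)$ and $w'=(0,y)$ gives
$$B(y,x)=\varepsilon B(x,y).\tag{5}$$
For $a\in A$, the element $\iota(a)$ lies in $A$ and so commutes with $J$. Hence
$$B(ax,y)=B(x,\iota(a)y).\tag{6}$$
Thus the $L$-linear extension of $\iota|_A$ to $A\otimes_KL=\operatorname{End}_L(V)$ is adjoint to $B$. By (5), $\iota|_A$ is orthogonal if $\varepsilon=+1$ and symplectic if $\varepsilon=-1$.

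### Step 4. The two formulas

Suppose $\varepsilon=-1$. Then $H(x,Jx)=B(x,x)=0$ by (5). Lemma 2, with $f=H$ and $\eta=1$, gives $\det H\in(-\lambda)^mN$. So $\operatorname{disc}(H)=\lambda^mN$, which is (d) by (3).

Suppose $\varepsilon=+1$. Let $a\in A$ be any unit with $\iota(a)=-a$, and put $f(x,y)=H(ax,y)$. This form is nondegenerate and skew-Hermitian. By (6) and (5),
$$B(ax,x)=-B(x,ax)=-B(ax,x),$$
so $f(x,Jx)=B(ax,x)=0$. Lemma 2, with $\eta=-1$, gives
$$\det a\cdot\det H=\det f\in\lambda^mN.$$
Since $\det a=\operatorname{Nrd}(a)\in K^\times$, and squares in $K^\times$ are norms,
$$\operatorname{disc}(H)=\lambda^m\,(-1)^m\operatorname{Nrd}(a)\,N.$$
By (3), this is (c). ∎

## 4. Ramification

Unitary condensation also needs a finite list of candidates for $\operatorname{disc}(\iota|_A)$. The form $B$ provides it.

**Proposition 3** ([N, Proposition 9.3]). *If $\varepsilon=+1$ and $d$ represents $\operatorname{disc}(\iota|_A)$, then $K(\sqrt d)/K$ is unramified at every prime ideal not dividing $2|G|$.*

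*Proof.* Let $\mathfrak P\nmid 2|G|$ be a prime of $L$. It is unramified over $K$, because $L\subseteq\mathbb Q(\zeta_{|G|})$. So it suffices to show that $\det a$ has even valuation at $\mathfrak P$, for $a$ as in Step 4.

Choose a $G$-stable lattice $\Lambda\subset V$ over the valuation ring of $\mathfrak P$. The module $\Lambda/\mathfrak P\Lambda$ is irreducible, since $\rho$ is absolutely irreducible and $\mathfrak P\nmid|G|$ [Se, §15.5]. Choose $c\in L^\times$ so that $cB$ is integral on $\Lambda$ and nonzero modulo $\mathfrak P$. By (4), the radical of its reduction is a proper submodule, hence zero. So $\det(cB)$, computed in a basis of $\Lambda$, is a unit.

The form $cB(ax,y)$ is alternating, so its determinant $\det a\cdot\det(cB)$ is a square in $L$. Thus $\det a$ has even valuation. ∎

## Appendix. The stability criterion

The other general result announced in the abstract of [N] says which characters have a well-defined discriminant class. We construct that class directly, without discriminant algebras and without treating the three indicators separately. The uniqueness part uses generic splitting, as in [N].

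Let $\Psi$ be any complex character of $G$, and now put $L=\mathbb Q(\Psi)$ and $K=L\cap\mathbb R$. Assume $L\neq K$. Call a field $F\supseteq K$ *admissible* if $E=F\otimes_KL$ is a field over which $\Psi$ is afforded.

**Proposition 4** ([N, Proposition 5.13] and its converse). *If all irreducible constituents of $\Psi$ have even degree, there is a unique $\Delta\in\operatorname{Br}(K)$ such that*
$$\Delta\otimes_KF=[(E,\operatorname{disc}H)_F]$$
*for every admissible $F$ and every nondegenerate invariant Hermitian form $H$ on an $EG$-module affording $\Psi$. Otherwise there is no such class.*

*Proof. Existence.* Write $\Psi=\sum e_i\chi_i$, with the $\chi_i$ distinct and irreducible, and put $\Psi(1)=2m$. Let $F$ be $K$ or an admissible field, and fix algebraic closures $\bar F\supseteq\bar K\supseteq L$. Let $\Gamma=\operatorname{Gal}(\bar F/F)$ act on $\mathrm{GL}_{2m}(\bar F)$ by
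$$\sigma*T=\begin{cases}\sigma(T)&\text{if }\sigma|_L=\mathrm{id},\\ \sigma(T)^{-\mathsf T}&\text{otherwise.}\end{cases}$$
Choose $r:G\to\mathrm{GL}_{2m}(\bar F)$ affording $\Psi$. Each $\sigma*r$ also affords $\Psi$.

On the centraliser $C\cong\prod_i\mathrm{GL}_{e_i}(\bar F)$ of $r(G)$, the homomorphism
$$s(c)=\prod_i\det(c_i)^{\chi_i(1)/2}$$
satisfies $s^2=\det$. Equivalently, $s(c)$ is the product of the eigenvalues of $c$, each taken with half its multiplicity. The group
$$Z=\{(T,\sigma)\in\mathrm{SL}_{2m}(\bar F)\rtimes\Gamma:\ T(\sigma*r)T^{-1}=r\}$$
maps onto $\Gamma$ with kernel $s^{-1}(\{\pm1\})$. The eigenvalue description shows that $\ker s$ is normal in $Z$. So $Z/\ker s$ is a central extension of $\Gamma$ by $\{\pm1\}$.

Since $r$ is defined over a finite extension of $F$, there are lifts $(T_\sigma,\sigma)\in Z$ with $T_\sigma$ locally constant in $\sigma$. The extension thus defines a class $z_F\in H^2(\Gamma,\{\pm1\})=\operatorname{Br}(F)[2]$, with cocycle
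$$(\sigma,\tau)\longmapsto s\big(T_\sigma\,(\sigma*T_\tau)\,T_{\sigma\tau}^{-1}\big).$$
All choices of $r$ are conjugate under $\mathrm{SL}_{2m}(\bar F)$, so they give the same class. Choosing $r$ over $\bar K$ shows that $z_F=z_K\otimes_K F$.

Now let $F$ be admissible, and choose $r$ over $E$ with invariant Gram matrix $H$. Thus $r(g)^{\mathsf T}H\overline{r(g)}=H$ and $\bar H=H^{\mathsf T}$. Choose $u\in\bar F$ with $u^{2m}=\det H$. We may take $T_\sigma=1$ if $\sigma|_L=\mathrm{id}$, and $T_\sigma=u\bar H^{-1}$ otherwise.

The matrix $T_\sigma(\sigma*T_\tau)T_{\sigma\tau}^{-1}$ is then $1$ if $\tau|_L=\mathrm{id}$, and the scalar $(\sigma(u)/u)^{\pm1}$ otherwise. On scalars, $s$ is the $m$-th power. So the cocycle equals $-1$ exactly when $\tau|_L\ne\mathrm{id}$ and $\sigma$ moves $u^m=\sqrt{\det H}$. This is the standard cocycle of the quaternion algebra $(E,\det H)_F$. Hence
$$\Delta=z_K\,[(L,(-1)^m)_K]$$
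has the required property.

*Uniqueness.* Let $B_i$ be the simple components of $LG$, with centres $L_i$. Let $F$ be the function field of the product of the Weil restrictions to $K$ of their Severi–Brauer varieties. This is a regular extension of $K$, and $F\otimes_KL_i$ splits $B_i$, so $F$ is admissible. By Merkurjev and Tignol [MT, Theorem B and Corollary 2.12], the kernel of $\operatorname{Br}(K)\to\operatorname{Br}(F)$ is generated by the corestrictions $\operatorname{cor}_{L_i/K}[B_i]$.

The involution $\sum c_gg\mapsto\sum\bar c_gg^{-1}$ preserves each $B_i$ and acts on $L_i$ by complex conjugation. An algebra with an involution of the second kind has trivial corestriction to the fixed field in its centre [KMRT, (3.1)]. So the kernel is trivial, and $\Delta$ is unique.

*Necessity.* Suppose some constituent has odd degree. Take $E=\mathbb Q(\zeta_{|G|})$, which is a splitting field for $G$, and $F=E\cap\mathbb R$. Take an orthogonal sum of invariant forms on the irreducible summands. Changing the sign on one summand of odd dimension multiplies the discriminant by $-1$, which is not a norm from $E$. So no class $\Delta$ exists. ∎

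## References

[B] D. J. Benson, *Matrices for finite group representations that respect Galois automorphisms*, arXiv:2306.06280.

[KM] N. Kawanaka and H. Matsuyama, *A twisted version of the Frobenius–Schur indicator and multiplicity-free permutation representations*, Hokkaido Math. J. 19 (1990), 495–508.

[KMRT] M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, *The Book of Involutions*, AMS Colloquium Publications 44, 1998.

[MT] A. S. Merkurjev and J.-P. Tignol, *The multipliers of similitudes and the Brauer group of homogeneous varieties*, J. Reine Angew. Math. 461 (1995), 13–47.

[N] G. Nebe, *Unitary discriminants of characters*, J. Algebra 703 (2026), 201–238; arXiv:2411.06235. Numbering follows the arXiv version.

[Sch] W. Scharlau, *Quadratic and Hermitian Forms*, Springer, 1985.

[Se] J.-P. Serre, *Linear Representations of Finite Groups*, Springer, 1977.
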